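\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\large\bf Rotationally Symmetric Ricci Flows Without Asymptotic Flatness}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{center}{\bf Abstract}\end{center}
\noindent We study the Ricci flow of an arbitrary complete, rotationally symmetric metric on $\R^n$, $n\ge3$, with no minimal hyperspheres. Nothing is assumed about its curvature or its behaviour at infinity. We find the exact lifespan of the flow, and show that it is immortal if and only if the hyperspheres have unbounded area. In that case we bound the curvature above and below, up to dimensional constants, by an explicit Gaussian average of the initial data. This gives necessary and sufficient conditions for convergence to Euclidean space and for curvature decay at the rate $1/t$.

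\section{Introduction}

The long-time behaviour of Hamilton's Ricci flow \cite{Ham}
\begin{equation}\label{RF}
\frac{\partial g_{ij}}{\partial t}=-2R_{ij}
\end{equation}
on a noncompact manifold depends on the geometry at infinity. A natural class in which to measure this dependence consists of the rotationally symmetric metrics
\[
g_0=ds^2+\phi_0(s)^2g_{\rm can}
\]
on $\R^n$, $n\ge3$. The hypersphere at distance $s$ from the origin $o$ is minimal when $\phi_0'(s)=0$. A sufficiently narrow neck pinches off in finite time \cite{AK,DG}, so one looks for global results when there are no minimal hyperspheres.

Oliynyk and Woolgar \cite{OW} proved that if such a metric is asymptotically flat, then the flow is immortal, its curvature decays like $1/t$, and it converges to Euclidean space $\mathbb E^n$. Di Giovanni \cite{DG} obtained immortality assuming only that the curvature tends to zero at infinity. He also showed that data of bounded curvature asymptotic to a cylinder form a Type II singularity. Hsiao \cite{Hs} proved short-time existence whenever $\phi_0'\ge0$. He obtained immortality and $1/t$ decay when $\inf\phi_0'>0$ and the scalar curvature is nonnegative. These conditions are sufficient but not necessary, which raises the following question.

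\bigskip
\noindent{\it In the absence of minimal hyperspheres, exactly which rotationally symmetric metrics flow for all time, which have curvature decaying like $1/t$, and which converge to flat space?}
\bigskip

We answer all three parts. Put $k:=n-2$, extend $\phi_0$ by zero to $s<0$, and define for $s>0$
\begin{equation}\label{G}
G(s):=\int_0^\infty \xi\, e^{-k\xi^2/2}\,
\min\Bigl\{\phi_0(s),\ \phi_0\bigl(s+\xi\phi_0(s)\bigr)-\phi_0\bigl(s-\xi\phi_0(s)\bigr)\Bigr\}\,d\xi\ .
\end{equation}
When $\phi_0'\ge0$, this function is continuous and $0<G\le\phi_0/k$. Our main theorem, proved in Section 5, is the following.

\begin{thm}\label{main}
Let $g_0=ds^2+\phi_0^2g_{\rm can}$ be a smooth complete metric on $\R^n$, $n\ge3$, with $\phi_0'\ge0$. Let $T:=(\sup\phi_0)^2/2k\in(0,\infty]$.
\begin{itemize}
\item[(i)] There is a complete, rotationally symmetric solution $g(t)$, $0\le t<T$, of \eqref{RF} with $g(0)=g_0$. Every complete, rotationally symmetric solution with this initial metric is a restriction of it. For $0<t<T$, $g(t)$ has bounded curvature and no minimal hyperspheres. In particular, the flow is immortal if and only if $\phi_0$ is unbounded.
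\end{itemize}
Suppose that $\phi_0$ is unbounded. Let $M(t):=\sup_{\R^n}|\Rm(g(t))|$, and write $s\sim t$ if $kt\le\phi_0(s)^2\le4kt$.
\begin{itemize}
\item[(ii)] There is a constant $C=C(n)$ such that, for all $t>0$ and all $s>0$ respectively,
\begin{equation}\label{two}
M(t)\le C\sup_{s:\,s\sim t}\frac1{G(s)^2}\ ,\qquad
\frac1{G(s)^2}\le C\sup_{t:\,s\sim t}\Bigl(M(t)+\frac1t\Bigr)\ .
\end{equation}
\item[(iii)] The flow, based at $o$, converges to $\mathbb E^n$ in the pointed Cheeger--Gromov sense as $t\to\infty$ if and only if $M(t)\to0$. This happens if and only if $G(s)\to\infty$ as $s\to\infty$.
\item[(iv)] The function $tM(t)$ is bounded on $(0,\infty)$ if and only if $a:=\inf_{s>0}\phi_0(s)/s>0$. In that case $|\nabla^\ell\Rm|\le C(n,a,\ell)\,t^{-1-\ell/2}$ for all $\ell\ge0$.
\end{itemize}
\end{thm}

Asymptotically flat data have $a>0$ and $G\ge c\phi_0$, so the immortality, decay and convergence statements of \cite{OW} are a special case. The criterion in (iii) is easy to evaluate.

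\begin{cor}\label{cor}
Let $g_0$ be as in Theorem \ref{main}, with $\phi_0$ unbounded.
\begin{itemize}
\item[(a)] If $\phi_0$ is concave for large $s$, the flow converges to $\mathbb E^n$ if and only if $\phi_0\phi_0'\to\infty$.
\item[(b)] If $\phi_0=s^\alpha$ for large $s$, with $0<\alpha<1$, then $\sup_{[t,4t]}M$ is comparable to $t^{1/\alpha-2}$ for large $t$.
\item[(c)] If $\liminf_{s\to\infty}\phi_0(s)\sqrt{\log s}/s>\sqrt{(n-2)/8}$, the flow converges to $\mathbb E^n$. The constant is sharp: every smaller positive value of this lower limit is taken by a metric with no minimal hyperspheres for which $\limsup_{t\to\infty}M(t)=\infty$.
\end{itemize}
\end{cor}

The function $G$ has a simple heuristic meaning. Where the metric is nearly cylindrical, $\phi^2+2kt$ nearly solves the heat equation in $s$, and the hypersphere labelled by $s$ collapses at about time $\phi_0(s)^2/2k$. Up to a constant, $G(s)$ is the value of $\phi\phi_s$ that the heat equation predicts at that moment. The origin then looks like a Bryant soliton, whose curvature is of order $(\phi\phi_s)^{-2}$. The main work is to show that the nonlinear terms change this prediction only by a bounded factor, even far out in the Gaussian tail.

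In Section 2 we introduce coordinates centred on a hypersphere moving by mean curvature. In Section 3 we compare the flow with shrinking cylinders. Section 4 contains the sharp estimate for $\phi\phi_s$, and Section 5 converts it into curvature bounds.

Several ingredients come from earlier work. The quantity $W$ in Subsection 5.1 is, up to a factor, the function $v_2$ of \cite{OW}; we use it with a local barrier. Lemma \ref{grad} is the usual monotonicity argument for the Hawking mass. Our use of the distance function follows \cite[Lemma 8.3]{Per}, and estimating a derivative by comparison with a reflection goes back at least to Kruzhkov \cite{Kr}. Particular solutions whose curvature rate is set at spatial infinity were constructed by Wu \cite{Wu} for finite-time Ricci flow singularities, and by Isenberg, Wu and Zhang \cite{IWZ} for immortal mean curvature flow.

We do not treat data with necks, nor the question in \cite{OW} of how much pinching is compatible with immortality. Our uniqueness statement concerns symmetric solutions only. For uniqueness without symmetry, under lower bounds on the initial Ricci curvature and injectivity radius, see Huang and Peng \cite{HP}.

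Besides standard parabolic theory, Shi's existence theorem and derivative estimates \cite{Shi}, and uniqueness for bounded curvature \cite{CZ}, we use three results.
\begin{itemize}
\item[(A)] (Chen \cite[Corollary 2.3]{Chen}.) Every complete Ricci flow starting at $t=0$ has scalar curvature $R\ge-n/2t$.
\item[(B)] (Hsiao \cite[Theorem 2]{Hs}.) Every $g_0$ as in Theorem \ref{main} is the initial metric of a complete, rotationally symmetric Ricci flow on some interval $[0,t_1]$, $t_1>0$.
\item[(C)] (Lee \cite[Theorem 1.1]{Lee}.) Two complete Ricci flows on $[0,t_1]$ with the same initial metric coincide if both satisfy $|\Rm|\le\alpha/t$ for some $\alpha$.
\end{itemize}
Unless we say otherwise, $c$ and $C$ are positive constants depending only on $n$.

\section{Rotationally Symmetric Flows}

\subsection{The Basic Equations}

A \emph{flow} will mean a smooth solution of \eqref{RF} on $\R^n\times[0,T')$ whose time slices are complete and rotationally symmetric. No curvature bound is assumed. Any flow may be parabolically rescaled, or restarted at a later time.

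Write $g(t)=ds^2+\phi^2g_{\rm can}$, where $s$ is the distance from $o$ at time $t$, and call $\phi$ the \emph{radius}. Put
\[
\psi:=\log\phi\ ,\qquad h:=\psi_s\ ,\qquad \Box:=\partial_t-\Delta\ .
\]
The hyperspheres have mean curvature $(n-1)h$. The radial and tangential sectional curvatures and the scalar curvature are
\begin{equation}\label{curv}
K=-h_s-h^2\ ,\qquad L=\phi^{-2}-h^2\ ,\qquad R=(n-1)(2K+kL)\ .
\end{equation}
The flow equation says that $\partial_t\psi=-K-kL$ and $\partial_t\,ds=-(n-1)K\,ds$. Since $\Delta s=(n-1)h$, we get
\begin{equation}\label{basic}
\Box\psi=-k\phi^{-2}\ ,\qquad \partial_s(\Box s)=(n-1)h^2\ .
\end{equation}
Thus $\Box s$ is nondecreasing in $s$. For $x_1>0$ and $t_1<T'$ there is therefore a constant $C_1$, depending on the flow, such that
\begin{equation}\label{boxs}
\Box s\ge-C_1\quad\text{on }\{|x|\ge x_1\}\times[0,t_1]\ .
\end{equation}
Also $s\to\infty$ as $|x|\to\infty$ uniformly on $[0,t_1]$, by completeness and Dini's theorem.

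\begin{lem}\label{grad}
Every flow has $L\ge-1/t$. Hence $|h|\le\phi^{-1}+t^{-1/2}$.
\end{lem}

\begin{proof}
Fix $t>0$, and let $\kappa=1/(2(n-1)t)$ and $m=\phi^n(L+\kappa)$. Then
\[
m_s=\phi^{n-1}\phi_s\Bigl(\frac R{n-1}+n\kappa\Bigr)\ ,
\]
and the bracket is nonnegative by (A). Suppose that $m<0$ on a maximal interval. There $\phi_s^2>1$. If $\phi_s>1$, then $m$ is nondecreasing, which is impossible because $m=0$ at the left endpoint. If $\phi_s<-1$, then $m$ is nonincreasing, so the interval is unbounded and $\phi$ becomes negative. Hence $m\ge0$.
\end{proof}

\subsection{Moving Spheres}

A \emph{moving sphere} is a family $\Gamma_t$ of hyperspheres centred at $o$ with velocity $-(n-1)h\,\partial_s$. That is, $\Gamma_t$ moves by mean curvature in the evolving metric. Its distance from $o$ changes at the rate $\Box s$. We write $r(t)$ for its radius, and $y:=s-s|_{\Gamma_t}$ for the signed distance from it.

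We have $\Box y=0$ on $\Gamma_t$. By \eqref{basic}, a radial function $F$ written in the coordinates $(y,t)$ satisfies
\begin{equation}\label{gauge}
\Box F=F_t-F_{yy}+JF_y\ ,\qquad J(y,t):=(n-1)\int_0^yh^2\,dy'\ .
\end{equation}
Note that $J$ has the sign of $y$. From \eqref{basic} and \eqref{gauge},
\begin{equation}\label{psih}
\psi_t=\psi_{yy}-J\psi_y-ke^{-2\psi}\ ,\qquad
\Box h=2k\phi^{-2}h-(n-1)h^3\ .
\end{equation}

\begin{lem}\label{sphere}
Each centred hypersphere at time $t_1$ belongs to a unique moving sphere defined on $[0,t_1]$. If $h\ge0$, a moving sphere continues forward until it reaches $o$. Every moving sphere obeys
\begin{equation}\label{rdot}
(r^2)'\le r^2/t-k\ ,
\end{equation}
so that $r^2/t$ is decreasing.
\end{lem}

\begin{proof}
Backwards in time, the sphere cannot approach $o$, because $h>0$ near $o$. It cannot escape to infinity, by \eqref{boxs}. Forwards in time it moves inward if $h\ge0$. By \eqref{psih} at $y=0$, \eqref{curv} and (A),
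\[
(\log r)'=h_s-\frac k{r^2}=-\frac R{2(n-1)}-\frac n2h^2-\frac k{2r^2}\le\frac1{2t}-\frac k{2r^2}\ .\qedhere
\]
\end{proof}

\begin{lem}\label{univ}
Every flow satisfies $|\Rm|\le C(\phi^{-2}+t^{-1})$.
\end{lem}

\begin{proof}
Take a hypersphere of radius $r_1$ at time $t_1$ and the moving sphere through it. Let $\delta=c\min\{r_1,\sqrt{t_1}\}$ with $c$ small. On $[t_1-\delta^2,t_1]$ we have $r\ge r_1/\sqrt2$ by Lemma \ref{sphere}. Lemma \ref{grad} then gives $\phi\ge r_1/2$ and $|h|+|J|\le C/\delta$ for $|y|\le\delta$. After rescaling to $\delta=1$, the second equation in \eqref{psih} reads $h_t=h_{yy}+b_1h_y+b_0h$ with $b_0$, $b_1$ and $h$ bounded. The interior gradient estimate gives $|h_y|\le C\delta^{-2}$ at $(0,t_1)$. Now use \eqref{curv}.
\end{proof}

\section{Comparison with Cylinders}

\subsection{Barriers}

Fix $\rho>0$. For $t<\rho^2/2k$, let $\phi_*(t):=(\rho^2-2kt)^{1/2}$ be the radius of the shrinking cylinder. We measure the deviation from it by the bounded functions
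\[
U_\pm:=1-e^{-4v_\pm}\ ,\qquad v:=\log(\phi/\phi_*)\ ,\qquad v_\pm:=\max\{\pm v,0\}\ .
\]
At the origin, $U_-=1$ and $U_+=0$. Put $\beta(t):=32(\phi_*^{-1}+t^{-1/2})$ and $B(t):=\int_0^t\beta$. Then $B(t)\le C\sqrt t$.

\begin{lem}\label{sub}
Each of the functions $V=\rho^{-2}\phi_*^2U_\pm$ satisfies $\Box V\le\beta|\nabla V|$ on $\{V>0\}$, away from $o$.
\end{lem}

\begin{proof}
We must show that $\Box U\le2k\phi_*^{-2}U+\beta|\nabla U|$. Let $\theta=e^{-|v|}$, so that $U=1-\theta^4$. By \eqref{basic}, $\Box v=k\phi_*^{-2}(1-e^{-2v})$. Also
\[
\Box U=4\theta^4\,\Box|v|+16\theta^4h^2\ ,\qquad 16\theta^4h^2=4|h||\nabla U|\ .
\]
If $v>0$, then $4\theta^4\Box v=4k\phi_*^{-2}\theta^4(1-\theta^2)\le2k\phi_*^{-2}U$, and $4|h|\le\beta$ by Lemma \ref{grad}.

If $v<0$, then $\theta=\phi/\phi_*$ and
\[
4\theta^4\,\Box|v|=2k\phi_*^{-2}\bigl[U-(1-\theta^2)^2\bigr]\ .
\]
When $\theta\ge1/8$ or $\phi\ge\sqrt t$, we again have $4|h|\le\beta$. Otherwise $|h|\le2/\phi$, and so $16\theta^4h^2\le64\theta^2\phi_*^{-2}\le2k\phi_*^{-2}(1-\theta^2)^2$.
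\end{proof}

\begin{lem}\label{bar}
Let $t_1<\min\{T',\rho^2/2k\}$, and let $U$ be either $U_+$ or $U_-$.
\begin{itemize}
\item[(a)] If $U=0$ on the parabolic boundary of $\{|x|\ge x_1\}\times[0,t_1]$, then $U=0$ on this whole region.
\item[(b)] Let $\Gamma_t$ be a moving sphere on $[0,t_1]$, and let $\eta,\mu>0$. If $U\le\eta e^{\mu|y|}$ at $t=0$, then for $t\le t_1$
\[
U\le\frac{2\eta\rho^2}{\phi_*^2}\exp\bigl(\mu|y|+\mu^2t+C\mu\sqrt t\,\bigr)\ .
\]
\end{itemize}
\end{lem}

\begin{proof}
For $\varepsilon>0$, define $Z$ in the two cases by
\[
Z=\varepsilon\bigl(1+s+(C_1+1)t+B\bigr)\ ,\qquad
Z=2\eta\cosh(\mu y)\,e^{(\mu^2+\varepsilon)t+\mu B}\ .
\]
Then $\Box Z>\beta|\nabla Z|$. This follows from \eqref{boxs} in case (a), and from \eqref{gauge} and $JZ_y\ge0$ in case (b). We have $V<Z$ on the parabolic boundary. Also $V\le1$, while $Z\to\infty$ at spatial infinity.

By Lemma \ref{sub}, $V$ cannot first touch $Z$ at a point other than $o$. In case (b) it cannot first touch at $o$ either, because there $V_s=0$ and $Z_s<0$. Hence $V<Z$. Let $\varepsilon\to0$.
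\end{proof}

\subsection{The Absence of Minimal Hyperspheres}

From now on, $g(0)=g_0$ is as in Theorem \ref{main}.

\begin{prop}\label{mono}
Any flow on $[0,T')$ starting from $g_0$ has the following properties.
\begin{itemize}
\item[(a)] $h>0$ for $t>0$.
\item[(b)] $T'\le T$, and $\sup\phi(\cdot,t)^2=2k(T-t)$.
\item[(c)] For each $t_1<T'$, the function $t|\Rm|$ is bounded on $\R^n\times(0,t_1]$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The condition $h\ge0$ is closed in time. By restarting, it suffices to show that it persists for a short time. Choose $x_1,t_1>0$ so small that $h>0$ on $\{0<|x|\le x_1\}\times[0,t_1]$. Let $2\rho$ be the initial radius of $\{|x|=x_1\}$. Shrink $t_1$ so that this radius stays above $\rho$ and $t_1\le\rho^2/4k$. By Lemma \ref{bar}(a), $\phi\ge\rho/\sqrt2$ on $\{|x|\ge x_1\}\times[0,t_1]$.

In this region, \eqref{psih} shows that $f=-h$ obeys $\Box f<C_2f-2f^3$ wherever $f>0$, for some constant $C_2>0$. By \eqref{boxs}, the function
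\[
F=\frac{e^{C_2t}}{\ell-s-C_1t}
\]
obeys $\Box F\ge C_2F-2F^3$ on $\{s+C_1t<\ell\}$. It tends to infinity at the outer boundary of that set, so $f\le F$ there. Letting $\ell\to\infty$ gives $h\ge0$. The strong maximum principle then gives $h>0$ for $t>0$.

(b) If $T<\infty$, apply Lemma \ref{bar}(a) to $U_+$ with $\rho=\sup\phi_0$ and $x_1$ small. This gives $\phi^2\le2k(T-t)$, and hence $T'\le T$.

For the reverse inequality, take any $\rho<\sup\phi_0$, and consider a moving sphere that starts a distance $\ell$ outside a hypersphere of radius $\rho$. Initially $U_-\le e^{|y|-\ell}$. By Lemma \ref{bar}(b),
\begin{equation}\label{far}
U_-|_{\Gamma_t}\le2\rho^2\phi_*^{-2}\,e^{-\ell+t+C\sqrt t}\ .
\end{equation}
So for a given $t<\min\{T',\rho^2/2k\}$ and large $\ell$, the sphere does not reach $o$ by time $t$, and $r(t)\ge(1-o(1))\phi_*(t)$ as $\ell\to\infty$.

(c) The curvature is bounded on $\{|x|\le1\}\times[0,t_1]$ by smoothness. Elsewhere $\phi$ has a positive lower bound by (a), and Lemma \ref{univ} applies.
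\end{proof}

\section{The Mean Curvature of Moving Spheres}

\subsection{Reflection}

Given a moving sphere, define for $y\ge0$
\[
D(y,t):=\psi(y,t)-\psi(-y,t)\ .
\]
We set $D=+\infty$ when $y$ is at least the distance from $\Gamma_t$ to $o$. The function $D$ is nondecreasing in $y$, with $D(0,t)=0$ and $D_y(0,t)=2h(0,t)$. By \eqref{psih},
\[
D_t=D_{yy}-|J(y)|h(y)-|J(-y)|h(-y)+2k\int_{\psi(-y)}^{\psi(y)}e^{-2\zeta}\,d\zeta\ .
\]
On $[-y,y]$ we have $e^{-D}r\le\phi\le e^Dr$. Lemma \ref{grad} therefore gives $|J(\pm y)|\le(n-1)D\,(e^Dr^{-1}+t^{-1/2})$. Hence, wherever $D\le1$,
\begin{align}
D_t&\ge D_{yy}-C_0D\,(r^{-1}+t^{-1/2})D_y+2kr^{-2}e^{-2D}D\ ,\label{Dlow}\\
D_t&\le D_{yy}+2kr^{-2}e^{2D}D\ ,\label{Dup}
\end{align}
with $C_0=C_0(n)$. It will be essential that the drift in \eqref{Dlow} is proportional to $D$. The set where $D$ is finite is bounded on compact time intervals, so comparison with subsolutions needs no condition at infinity.

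We write $P[f](y,t)=\int_0^\infty\Kc(y,z,t)f(z)\,dz$ for the Dirichlet solution of the heat equation on the half-line. Here
\[
\Kc=\frac{e^{-(y-z)^2/4t}\,(1-e^{-yz/t})}{\sqrt{4\pi t}}
=\frac{e^{-(y^2+z^2)/4t}}{\sqrt{\pi t}}\sinh\frac{yz}{2t}\ .
\]

\begin{lem}\label{har}
Let $\Gamma_t$ be a moving sphere on $[t_1,t_2]$, where $t_1\ge0$ and $\tau:=t_2-t_1>0$. Then for all $z\ge0$,
\[
\min\{D(z,t_1),1\}\le C\sqrt\tau\;h(0,t_2)\,\exp\Bigl(\frac{Cz^2}\tau+\frac{C\tau}{r(t_2)^2}\Bigr)\ .
\]
\end{lem}

\begin{proof}
Restart and rescale so that $[t_1,t_2]=[0,1]$. Let $m$ be the left-hand side, and let $b=C_0(1+1/r(1))$. Since $r(t)\ge r(1)\sqrt t$, \eqref{Dlow} gives $D_t\ge D_{yy}-bt^{-1/2}D_y$ wherever $D\le1$. The function
\[
m\operatorname{erf}\Bigl(\frac{y-z-2b\sqrt t}{2\sqrt t}\Bigr)
\]
solves the corresponding equation and is less than $1$. It lies below $D$ at $t=0$ and at $y=0$, and hence everywhere. So $D(y,\frac12)\ge m/2$ for $y\ge z':=z+2b+1$.

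For $t\ge\frac12$ we have $D_t\ge D_{yy}-2bD_y$ wherever $D\le1$. Comparison with the exact solution of this equation gives
\[
D(y,t)\ge\frac m2\,e^{by-b^2(t-1/2)}\,P\bigl[e^{-b\zeta}\one_{\{\zeta>z'\}}\bigr](y,t-\tfrac12)\ .
\]
Differentiating at $y=0$, $t=1$, we obtain
\[
h(0,1)\ge cm\,e^{-b^2/2}\int_{z'}^{z'+1}\zeta e^{-\zeta^2/2-b\zeta}\,d\zeta\ge cm\,e^{-C(z^2+b^2)}\ .\qedhere
\]
\end{proof}

\subsection{The Sharp Estimate}

Consider the moving sphere that starts at $s=s_0$, and put $\rho=\phi_0(s_0)$. Define
\begin{equation}\label{gamma}
d(z):=\min\{D(z,0),1\}\ ,\qquad
\gamma(s_0):=\int_0^\infty\frac{kz}{\rho^2}\,e^{-kz^2/2\rho^2}\,d(z)\,dz\ .
\end{equation}
For $0\le b\le\rho\le a$, the numbers $\min\{1,\log(a/b)\}$ and $\min\{1,(a-b)/\rho\}$ differ by at most a factor of $2$. Thus the scale-invariant quantity $\gamma$ satisfies
\begin{equation}\label{gG}
\tfrac12kG(s_0)\le\rho\,\gamma(s_0)\le2kG(s_0)\ .
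\end{equation}
At $t=0$ we also have
\begin{equation}\label{Ud}
U_\pm(y,0)\le4d(|y|)\ .
\end{equation}
This remains true for $U_+$ if the comparison cylinder has initial radius larger than $\rho$, and for $U_-$ if it has smaller initial radius.

\begin{prop}\label{sharp}
For each $A\ge1$ there are positive constants $\lambda_0,c,C$, depending only on $n$ and $A$, with the following property. Suppose that the flow is immortal, that $\phi_0(s_0)^2=2k$, and that $\gamma:=\gamma(s_0)=e^{-\lambda^2}$ with $\lambda\ge\lambda_0$. Then the moving sphere starting at $s_0$ exists up to time $t_A:=1-1/(A\lambda^2)$, and $k(1-t)\le r^2\le4k(1-t)$. Moreover, for $1-A/\lambda^2\le t\le t_A$,
\begin{itemize}
\item[(a)] $\min\{D(y,t),1\}\le C\lambda\gamma\,e^{13\lambda y}$ for all $y\ge0$;
\item[(b)] $r^2h(0,t)\ge c\gamma$.
\end{itemize}
\end{prop}

\begin{proof}
In this proof constants may depend on $A$, and $0\le t\le t_A$. For a real parameter $a$, let
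\[
\ell_a:=2\lambda+a/\lambda\ ,\qquad
\Omega_a:=\{(y,t):0\le y\le\ell_a-\lambda t\}\ ,\qquad
\epsilon(t):=e^{-\lambda^2t/16}\ .
\]
We shall use two values of $a$, each depending only on $n$ and $A$, and we take $\lambda_0$ large afterwards. The constants in Steps 1 and 2 do not depend on $a$.

\medskip\noindent{\it Step 1. The flow is nearly cylindrical in $\Omega_a$.}
Since $d$ is nondecreasing, $\gamma\ge d(z)e^{-z^2/4}$. Together with $d\le1$, this gives
\begin{equation}\label{dexp}
d(z)\le e^{\lambda(z-2\lambda)/2}\qquad(z\ge0)\ .
\end{equation}
By \eqref{Ud} and Lemma \ref{bar}(b) with $\mu=\lambda/2$,
\begin{equation}\label{Uexp}
U_\pm\le\frac8{1-t}\exp\Bigl(\frac\lambda2(|y|-2\lambda)+\frac{\lambda^2t}4+C\lambda\sqrt t\Bigr)\ .
\end{equation}
At $y=0$ the right-hand side is at most $e^{-\lambda^2/2}$. So the sphere exists up to time $t_A$, and $r^2=2k(1-t)(1+O(e^{-\lambda^2/2}))$. In particular,
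\begin{equation}\label{react}
\frac{1-C_3\epsilon}{1-t}\le2kr^{-2}e^{\pm2D}\le\frac{1+C_3\epsilon}{1-t}
\qquad\text{wherever }D\le\epsilon\ .
\end{equation}
By treating $t\le\frac12$ and $\frac12\le t\le t_A$ separately, we see that
\begin{equation}\label{oneminus}
(1-t)^{-1}\le Ce^{\lambda^2t/32}\ .
\end{equation}
Hence
\begin{equation}\label{ints}
\int_0^{t_A}\frac{\epsilon\,dt}{1-t}\le C\ ,\qquad
\int_0^{t_A}\epsilon\,(r^{-1}+t^{-1/2})\,dt\le\frac C\lambda\ .
\end{equation}
Finally, use $C\lambda\sqrt t\le\lambda^2t/8+C'$ and \eqref{oneminus} in \eqref{Uexp}. We obtain
\begin{equation}\label{Ucone}
U_\pm\le C_4e^{a/2}\epsilon(t)\qquad\text{for }|y|\le\ell_a-\lambda t\ .
\end{equation}

\medskip\noindent{\it Step 2. Two solutions of the heat equation.}
Let $\nu=15\lambda/16$, and set
\[
w:=P[d]\ ,\qquad E_a:=P\bigl[e^{\nu(z-\ell_a)}\one_{\{z>\ell_a\}}\bigr]\ .
\]
We claim that
\begin{align}
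w&\le e^{a/2}e^{-\lambda^2t/4}&&\text{in }\Omega_a\ ,\label{w1}\\
E_a&\ge\epsilon/4&&\text{for }y=\ell_a-\lambda t,\ t>0\ ,\label{w2}\\
w+e^aE_a&\le C\gamma\,ye^{12\lambda y}&&\text{for }0\le y\le\lambda,\ t\ge\tfrac12\ ,\label{w3}\\
w(1/\lambda,t)&\ge c\gamma/\lambda&&\text{for }t\ge1-2A/\lambda^2\ .\label{w4}
\end{align}
By \eqref{dexp}, $w\le\exp(\lambda(y-2\lambda)/2+\lambda^2t/4)$, which gives \eqref{w1}.

For \eqref{w2}, the factor $1-e^{-yz/t}$ in $\Kc$ is at least $\frac12$ when $y=\ell_a-\lambda t$ and $z>\ell_a$. Complete the square in $z$. The resulting Gaussian is centred at $y+2\nu t\ge\ell_a$, so at least half of its mass lies in $\{z>\ell_a\}$. Hence $E_a\ge\frac14e^{-\nu(\lambda-\nu)t}\ge\epsilon/4$.

For \eqref{w3}, use $\Kc\le Cyz\,e^{-z^2/4+yz}$. On $z\ge12\lambda$, the initial data of $w$ and $E_a$ are at most $e^{\lambda z}$. So this range contributes at most $Cy\int_{12\lambda}^\infty ze^{-z^2/12}dz\le Cye^{-12\lambda^2}$ to each. On $z\le12\lambda$ we have $e^{yz}\le e^{12\lambda y}$. It remains to note that $\int_0^\infty ze^{-z^2/4}d(z)\,dz=2\gamma$, and that
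\[
\int_{\ell_a}^\infty ze^{-z^2/4+\nu(z-\ell_a)}\,dz
\le e^{-\ell_a^2/4}\int_0^\infty(\ell_a+x)\,e^{-\lambda x/32}\,dx\le Ce^{-a}\gamma\ .
\]

For \eqref{w4}, note that $\Kc(1/\lambda,z,t)\ge c\lambda^{-1}ze^{-z^2/4}$ when $z\le3\lambda$, because then $z^2(1/t-1)\le C$. The range $z\ge3\lambda$ contributes at most $e^{-9\lambda^2/4}\le\gamma/2$ to $\gamma$, and \eqref{w4} follows.

\medskip\noindent{\it Step 3. Proof of (a).}
Fix $a<0$ with $C_4e^{a/2}\le\frac12$. By \eqref{Ucone}, the origin does not lie in $\{|y|\le\ell_a-\lambda t\}$, and $D\le\epsilon$ in $\Omega_a$. Put
\[
N_+(t):=\exp\int_0^t\frac{1+C_3\epsilon}{1-t'}\,dt'\ .
\]
By \eqref{ints}, $1\le N_+\le C/(1-t)$. By \eqref{Dup} and \eqref{react}, $D/N_+$ is a subsolution of the heat equation in $\Omega_a$. On the parabolic boundary it is at most $w+4E_a$, by \eqref{w2}. Hence $D\le N_+(w+4E_a)$ in $\Omega_a$.

For the times in question and $y\le\lambda/2$, \eqref{w3} now gives
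\[
D\le C\lambda^2\gamma\,ye^{12\lambda y}\le C\lambda\gamma\,e^{13\lambda y}\ .
\]
For $y\ge\lambda/2$ we have $\lambda\gamma e^{13\lambda y}\ge1$, and there is nothing to prove.

\medskip\noindent{\it Step 4. Proof of (b).}
Let $\underline w:=w-4e^{a/2}E_a$. By \eqref{w1} and \eqref{w2}, $\underline w\le0$ on the line $y=\ell_a-\lambda t$. By \eqref{w3} and \eqref{w4}, we can fix $a>0$ so large that
\begin{equation}\label{wlow}
\underline w(1/\lambda,t)\ge c\gamma/\lambda\qquad\text{for }t\ge1-2A/\lambda^2\ .
\end{equation}
Define
\[
N_-(t):=\exp\int_0^t\frac{1-C_3\epsilon}{1-t'}\,dt'\ ,\qquad
\Sigma(t):=C_0\int_0^t\epsilon\,(r^{-1}+t'^{-1/2})\,dt'\ .
\]
By \eqref{ints}, $c/(1-t)\le N_-\le1/(1-t)$ and $\Sigma\le C/\lambda$. On the set where $(y-\Sigma(t),t)\in\Omega_a$, consider
\[
\underline D(y,t):=\theta\,N_-(t)\,\underline w\bigl(y-\Sigma(t),t\bigr)\ .
\]
By \eqref{w1} and \eqref{oneminus}, we can fix $\theta=\theta(n,A)\in(0,1)$ so that $\underline D\le\epsilon$. Then $\underline D\le D$ on the parabolic boundary of this set, and
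\[
\underline D_t=\underline D_{yy}-\Sigma'\underline D_y+(N_-'/N_-)\underline D\ .
\]
Wherever $D<\underline D$ we have $D<\epsilon$. There, by \eqref{Dlow}, \eqref{react} and $D_y\ge0$, the function $D$ is a supersolution of this same linear equation. The maximum principle gives $D\ge\underline D$.

By \eqref{wlow} and the monotonicity of $D$ in $y$,
\[
D(C/\lambda,t)\ge c\lambda\gamma\qquad\text{for }1-2A/\lambda^2\le t\le t_A\ .
\]
Let $1-A/\lambda^2\le t\le t_A$, so that $r(t)$ is comparable to $1/\lambda$. Lemma \ref{har} on $[t-A/\lambda^2,t]$ gives $h(0,t)\ge c\lambda^2\gamma$, and (b) follows.
\end{proof}

\section{Immortality and Convergence}

\subsection{The Curvature near the Origin}

We first show that the value of $\phi\phi_s=\phi^2h$ on a single hypersphere controls the curvature everywhere.

\begin{lem}\label{tip}
Let $t_0\ge4r_0^2$ and $q>0$. Suppose that for each $t\in[t_0-3r_0^2,t_0]$ there is a hypersphere of radius $r_0$, and that $\phi^2h\ge q$ on it. Then $\sup|\Rm(g(t_0))|\le C(q^{-2}+r_0^{-2})$.
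\end{lem}

\begin{proof}
Since $h>0$, we may use $r=\phi\in[0,r_0]$ as a coordinate in this proof. Put $u=\phi_s^2$ and $W=(u^{-1}-1)/r^2$. Then $W$ is smooth and even in $r$, and
\[
u=\frac1{1+r^2W}\ ,\qquad L=uW\ ,\qquad K=u^2\bigl(W+\tfrac12rW_r\bigr)\ .
\]
In these coordinates $w=r^2W$ satisfies the equation
\[
w_t=uw_{rr}-\tfrac32u^2w_r^2+(k-u)\frac{w_r}r-\frac{2kw}{r^2}
\]
of \cite[Subsection 4.2]{OW}. Therefore
\begin{equation}\label{W}
W_t=u\Bigl(W_{rr}+\frac3rW_r\Bigr)+\frac krW_r-\frac32u^2(2W+rW_r)^2\ .
\end{equation}
Let $z=r^2-r_0^2+k(t-t_0+3r_0^2)$. We claim that $W<q^{-2}+9/z$ wherever $z>0$. This holds at $r=r_0$, where $W\le(r^2u)^{-1}\le q^{-2}$. It also holds where $z$ is close to $0$. At a first point of equality we have $ur^2\le1/W\le z/9$, so \eqref{W} gives
\[
-\frac{9k}{z^2}\le W_t\le\frac{72ur^2}{z^3}-\frac{18k}{z^2}\le\frac{8-18k}{z^2}\ .
\]
This is impossible since $k\ge1$, and the claim follows.

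Put $\delta^{-2}=q^{-2}+9r_0^{-2}$. By the claim, $W\le\delta^{-2}$ for $t\ge t_0-r_0^2$. Together with Lemma \ref{grad}, this gives $\frac15\le u\le2$ and $|W|\le C\delta^{-2}$ on $\{r\le2\delta\}\times[t_0-\delta^2,t_0]$. Regard $W$ as a radial function on $\R^{n+2}$. Then \eqref{W} becomes
\[
W_t=u\,\Delta_{\R^{n+2}}W+kuW\,rW_r-\tfrac32u^2(2W+rW_r)^2\ .
\]
This is a uniformly parabolic quasilinear equation with quadratic growth in the gradient, and its principal part can be put in divergence form. Bounded solutions of such equations obey an interior gradient estimate \cite[Chapter V, Theorem 3.1]{LSU}. After rescaling, it gives $|W_r|\le C\delta^{-3}$ for $r\le\delta$ at time $t_0$. So $|\Rm|\le C\delta^{-2}$ there. Where $\phi\ge\delta$, the same bound follows from Lemma \ref{univ}.
\end{proof}

\subsection{The Lifespan}

\begin{prop}\label{cont}
If a flow from $g_0$ is defined on $[0,T')$ with $T'<T$, then its curvature is bounded as $t\nearrow T'$.
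\end{prop}

\begin{proof}
Choose $\rho$ with $T'<\rho^2/2k<T$. Choose $r_0>0$ with $8r_0^2\le T'$ and $2r_0<\phi_*(T')$. By \eqref{far} there is an $s_1$ such that every moving sphere starting at $s_0\ge s_1$ has radius greater than $r_0$ throughout $[0,T')$.

Let $t\in[T'/2,T')$. A hypersphere of radius $r_0$ exists at time $t$, by Proposition \ref{mono}(b). The moving sphere through it starts at some $s_0<s_1$, so $D(s_1,0)=\infty$. Lemma \ref{har} on $[0,t]$ bounds $h$ on this hypersphere below by a positive constant independent of $t$. Now apply Lemma \ref{tip}.
\end{proof}

\subsection{The Upper Curvature Bound}

In this subsection and the next, the flow is immortal and $\phi_0$ is unbounded.

\begin{prop}\label{upper}
$M(t)\le C\sup_{s:\,s\sim t}G(s)^{-2}$ for all $t>0$.
\end{prop}

\begin{proof}
By rescaling, it suffices to bound $M(1)$. Let $G_0:=\inf\{G(s):s\sim1\}$, so that $0<G_0\le C$. Put $q=\theta G_0$ and $\Lambda=\log(1/q)$, where $\theta=\theta(n)$ is small and will be chosen last. Thus $\Lambda$ is as large as we wish.

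By Lemma \ref{har} there is a constant $C_5=C_5(n)\ge1$ such that every moving sphere satisfies
\begin{equation}\label{h1}
d(z)\le C_5\,h(0,t)\,e^{C_5z^2+C_5/r(t)^2}\qquad\text{for }\tfrac34\le t\le1\ .
\end{equation}
Set $z_0^2=\Lambda/(4C_5)$ and $r_0=1/z_0$. We claim that $\phi^2h\ge q$ on the hypersphere of radius $r_0$ for all $t\in[\frac34,1]$. Granting this, Lemma \ref{tip} gives $M(1)\le C(q^{-2}+\Lambda)\le CG_0^{-2}$, as required.

Suppose that the claim fails at time $t$. Take the moving sphere through this hypersphere. Let $s_0$ be its starting position and $\rho=\phi_0(s_0)$. By \eqref{h1}, $d(z)\le\Lambda e^{-3\Lambda/4}e^{C_5z^2}$. Hence
\begin{equation}\label{dsmall}
d(z_0)\le e^{-\Lambda/4}\le e^{-z_0^2}\ ,\qquad\text{and so}\qquad
d(z)\le e^{z_0(z-z_0)/2}\quad(z\ge0)\ .
\end{equation}

We first show that
\begin{equation}\label{rho}
\tfrac12r_0^2\le\rho^2-2kt\le2r_0^2\ .
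\end{equation}
If the second inequality fails, compare with the cylinder for which $\phi_*(t)^2=2r_0^2$. Its initial radius is less than $\rho$. So \eqref{Ud}, \eqref{dsmall} and Lemma \ref{bar}(b) with $\mu=z_0/2$ give
\[
U_-(0,t)\le Cz_0^2\,e^{-z_0^2/4+Cz_0}<\tfrac12\ .
\]
But $r(t)=r_0$ means that $U_-(0,t)=\frac34$. If the first inequality fails, we get the same contradiction for $U_+$ from the cylinder with $\phi_*(t)^2=r_0^2/2$. This proves \eqref{rho}.

In particular $s_0\sim1$. By \eqref{gG}, $\gamma(s_0)\ge G_0/4\ge q$. By \eqref{gamma} and \eqref{dsmall}, $\gamma(s_0)\le2e^{-z_0^2/8}$. So $\lambda^2:=\log(1/\gamma(s_0))$ lies between $z_0^2/9$ and $4C_5z_0^2$. With \eqref{rho}, this gives
\[
A^{-1}\le\lambda^2\Bigl(1-\frac{2kt}{\rho^2}\Bigr)\le A
\]
for a constant $A=A(n)$ that does not depend on $\theta$. Rescale to $\rho^2=2k$ and apply Proposition \ref{sharp}(b). Scaling back, we find that $r_0^2h(0,t)\ge c\gamma(s_0)\ge cG_0/4$, where $c$ does not depend on $\theta$. For $\theta<c/4$ this contradicts the failure of the claim.
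\end{proof}

\subsection{The Lower Curvature Bound}

When $G(s_0)$ is small, a long thin region forms and collapses quickly. Distances can shrink that fast only if the curvature is large.

\begin{prop}\label{lower}
$G(s_0)^{-2}\le C\sup_{t:\,s_0\sim t}(M(t)+1/t)$ for all $s_0>0$.
\end{prop}

\begin{proof}
Rescale so that $\phi_0(s_0)^2=2k$. Then $s_0\sim t$ means $\frac12\le t\le2$. By \eqref{gG}, it suffices to prove that $\sup_{[1/2,2]}M\ge c\gamma^{-2}$ when $\gamma=\gamma(s_0)=e^{-\lambda^2}$ is small.

Apply Proposition \ref{sharp}(a) with $A=1$. At time $t_2=1-\lambda^{-2}$, the moving sphere has radius $r_2$ comparable to $1/\lambda$. Restart the flow at $t_2$, and compare with the cylinder of initial radius $r_2$. As in \eqref{Ud}, we have $U_\pm\le C\lambda\gamma e^{13\lambda|y|}$ at time $t_2$. This cylinder collapses after a time at most $2\lambda^{-2}$, so Lemma \ref{bar}(b) gives
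\[
U_\pm\le C_6\lambda\gamma\,r_2^2/\phi_*^2\qquad\text{for }|y|\le r_2\ .
\]
Put $\delta^2=2C_6\lambda\gamma r_2^2$, and let $t_3>t_2$ be the time at which $\phi_*=\delta$. Up to this time $U_\pm\le\frac12$ for $|y|\le r_2$. So the sphere exists at time $t_3$, has radius at most $2\delta$, and is at distance at least $r_2$ from $o$.

By \eqref{rdot} for the original flow, $(r^2)'\le-\frac12$ from time $t_3$ on. The sphere therefore reaches $o$ by time $t_3+8\delta^2\le2$.

Let $m=\max\{\sup_{[1/2,2]}M,\ 4r_2^{-2}\}$, and consider the hypersphere $s=m^{-1/2}$ at any time in $[\frac12,2]$. On it, $\partial_ts=-(n-1)\int_0^sK\ge-C\sqrt m$. Also $h\le\sqrt m\coth1$ there, because $h_s\le m-h^2$. Since $\Box s$ is nondecreasing in $s$, we get $\Box s\ge-C\sqrt m$ for all $s\ge m^{-1/2}$.

The distance from $\Gamma_t$ to $o$ changes at the rate $\Box s$. It falls from at least $r_2$ to $m^{-1/2}\le r_2/2$ within a time $8\delta^2$. Hence $r_2\le C\delta^2\sqrt m$, that is,
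\[
m\ge c\,(\lambda\gamma r_2)^{-2}\ge c\gamma^{-2}\ .
\]
For small $\gamma$ this exceeds $4r_2^{-2}$, so $m=\sup_{[1/2,2]}M$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\noindent{\it Proof of Statement (i).}
A flow from $g_0$ exists for a short time by (B). Any two such flows agree on their common interval, by Proposition \ref{mono}(c) and (C). So there is a maximal one, defined on $[0,T')$, and $T'\le T$ by Proposition \ref{mono}(b).

If $T'<T$, the curvature is bounded near $T'$ by Proposition \ref{cont}. The flow then extends past $T'$ by \cite{Shi}, and the extension is rotationally symmetric by \cite{CZ}. This contradicts maximality, so $T'=T$. The remaining assertions are Proposition \ref{mono}(a) and (c).

\medskip\noindent{\it Proof of Statement (ii).}
This is Propositions \ref{upper} and \ref{lower}.

\medskip\noindent{\it Proof of Statement (iii).}
By (ii), $M(t)\to0$ if and only if $G(s)\to\infty$. If $M(t)\to0$, then all derivatives of the curvature tend to zero by Shi's estimates. The exponential map at $o$ is a diffeomorphism, and in the resulting normal coordinates $g(t)$ converges smoothly to the Euclidean metric on compact sets.

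Conversely, suppose that the flow converges to $\mathbb E^n$, and fix $b>0$. The curvature tends to zero on $\{s\le b\}$, so $\phi(b,t)\to b$. Since $\phi$ is increasing in $s$, Lemma \ref{univ} gives $\limsup M(t)\le Cb^{-2}$. Let $b\to\infty$.

\medskip\noindent{\it Proof of Statement (iv).}
If $a>0$, then $s-\xi\phi_0(s)\le0$ for $\xi\ge1/a$. So $G\ge k^{-1}e^{-k/2a^2}\phi_0$, and (ii) gives
\[
M(t)\le Ce^{k/a^2}\,t^{-1}\ .
\]
The derivative bounds follow from Shi's estimates.

Conversely, suppose that $tM(t)$ is bounded. In the rest of this section constants may depend on $g_0$. By (ii), $G\ge c\phi_0$. Cutting off the integral \eqref{G} at a large value $\Xi$, we find that
\[
\phi_0\bigl(s+\Xi\phi_0(s)\bigr)-\phi_0\bigl(s-\Xi\phi_0(s)\bigr)\ge c\,\phi_0(s)\qquad(s>0)\ .
\]
So within the interval $\{b\le\phi_0\le2b\}$, the function $\phi_0$ increases by at least $cb$ on every subinterval of length $4\Xi b$. This interval therefore has length at most $Cb$. Summing over $b=2^{-j}\phi_0(s)$, $j\ge1$, gives $s\le C\phi_0(s)$.\hfill$\square$

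\subsection{Proof of Corollary \ref{cor}}

(a) Concavity gives $\phi_0(s)\le Cs$ for large $s$. It also gives $\phi_0(s)-\phi_0(s-\xi\phi_0(s))\ge\xi\phi_0\phi_0'(s)$ for $\xi\le c$. Thus $G\ge c\min\{\phi_0,\phi_0\phi_0'\}$, and $G\to\infty$ if $\phi_0\phi_0'\to\infty$.

Suppose instead that $\phi_0\phi_0'\le b$ at points $s_j\to\infty$, and put $\rho_j=\phi_0(s_j)$. Then $\phi_0'\le b/\rho_j$ on $[s_j,\infty)$. At $s=s_j+\rho_j^2$ we have $\phi_0(s)\le(1+b)\rho_j$. There the difference in \eqref{G} is at most $2b(1+b)\xi$ for $\xi\le\rho_j/(1+b)$. The remaining part of the integral tends to zero, so $G$ is bounded along these points.

\medskip
(b) For large $s$ and $\xi\le s^{1-\alpha}/2$, the minimum in \eqref{G} is comparable to $\xi s^{2\alpha-1}$. The remaining part of the integral is exponentially small. So $G(s)$ is comparable to $s^{2\alpha-1}$. Apply Theorem \ref{main}(ii), noting that $t^{1/\alpha-2}$ dominates $1/t$.

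\medskip
(c) Choose $a>\sqrt{k/8}$ smaller than the lower limit, and let $\varepsilon>0$ be small. For large $s$, put $\rho=\phi_0(s)$ and choose $s'>s$ with $\phi_0(s')=(1+\varepsilon)\rho$. The growth hypothesis gives $s'\le(1+2\varepsilon)\rho\sqrt{\log\rho}/a$. One of $s$ and $s'-s$ is at most $s'/2$. Hence the minimum in \eqref{G} is at least $\varepsilon\rho$ whenever $\xi\rho\ge s'/2$, and
\[
G(s)\ge\frac{\varepsilon\rho}k\,e^{-ks'^2/8\rho^2}\ge\frac\varepsilon k\,\rho^{\,1-k(1+2\varepsilon)^2/8a^2}\longrightarrow\infty\ .
\]

Now let $0<a<\sqrt{k/8}$. Choose a rapidly increasing sequence $\rho_j$, and put $s_j=\rho_j\sqrt{\log\rho_j}/a$. Take a smooth $\phi_0$ with $\phi_0'>0$ such that
\begin{itemize}
\item $\phi_0(s)=s$ outside the intervals $[\rho_j/2,s_j+1]$,
\item $\phi_0(s)\ge s/2$ on $[\rho_j/2,2\rho_j]$,
\item $\rho_j\le\phi_0\le\rho_j+1/\rho_j$ on $[2\rho_j,s_j]$.
\end{itemize}
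Then $\liminf\phi_0(s)\sqrt{\log s}/s=a$. At the midpoint of $[2\rho_j,s_j]$,
\[
G\le\rho_j^{-1}+\rho_j^{\,1-k/8a^2+o(1)}\longrightarrow0\ .
\]
By Theorem \ref{main}(ii), $\limsup_{t\to\infty}M(t)=\infty$.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{AK} S.~Angenent and D.~Knopf, An example of neckpinching for Ricci flow on $S^{n+1}$, Math. Res. Lett. 11 (2004), 493--518.
\bibitem{Chen} B.-L.~Chen, Strong uniqueness of the Ricci flow, J. Differential Geom. 82 (2009), 363--382.
\bibitem{CZ} B.-L.~Chen and X.-P.~Zhu, Uniqueness of the Ricci flow on complete noncompact manifolds, J. Differential Geom. 74 (2006), 119--154.
\bibitem{DG} F.~Di Giovanni, Rotationally symmetric Ricci flow on $\R^{n+1}$, Adv. Math. 381 (2021), 107621; arXiv:1904.09555.
\bibitem{Ham} R.~S.~Hamilton, Three-manifolds with positive Ricci curvature, J. Differential Geom. 17 (1982), 255--306.
\bibitem{Hs} M.~Hsiao, Rotationally symmetric Ricci flow on $\R^{n+1}$, arXiv:2505.23157.
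\bibitem{HP} S.~Huang and Z.~Peng, Pseudolocality and strong uniqueness for complete Ricci flows, arXiv:2610.18364.
\bibitem{IWZ} J.~Isenberg, H.~Wu and Z.~Zhang, On the precise asymptotics of Type-IIb solutions to mean curvature flow, arXiv:2001.02123.
\bibitem{Kr} S.~N.~Kruzhkov, Nonlinear parabolic equations in two independent variables, Trans. Moscow Math. Soc. 16 (1967).
\bibitem{LSU} O.~A.~Lady\v zenskaja, V.~A.~Solonnikov and N.~N.~Ural'ceva, {\it Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{Lee} M.-C.~Lee, Uniqueness of Ricci flow with scaling invariant estimates, arXiv:2503.20292.
\bibitem{OW} T.~A.~Oliynyk and E.~Woolgar, Asymptotically flat Ricci flows, arXiv preprint (2006); published as Rotationally symmetric Ricci flow on asymptotically flat manifolds, Comm. Anal. Geom. 15 (2007), 535--568.
\bibitem{Per} G.~Perelman, The entropy formula for the Ricci flow and its geometric applications, arXiv:math/0211159.
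\bibitem{Shi} W.-X.~Shi, Deforming the metric on complete Riemannian manifolds, J. Differential Geom. 30 (1989), 223--301.
\bibitem{Wu} H.~Wu, On Type-II singularities in Ricci flow on $\R^N$, arXiv:1210.4089.
\end{thebibliography}

\end{document}
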